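\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On an explicit barrier for the exterior Dirichlet problem
for special Lagrangian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Z.~Li's existence and uniqueness theorem
for special Lagrangian equations in exterior domains.
One explicit formula produces entire subsolutions that match both the boundary
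value at a given point and the prescribed polynomial at infinity.
No ordinary differential equation is solved and no barriers are spliced.
\end{abstract}

\section{Introduction}

Fix $n\ge3$ and a bounded domain $D\subset\R^n$. Our subject is the special
Lagrangian equation
\begin{equation}\label{sle}
F(D^2u):=\sum_{j=1}^n\arctan\lambda_j(D^2u)=\Theta
\end{equation}
in $\Omega:=\R^n\setminus\ol D$. Here the $\lambda_j$ are the eigenvalues, and
the constant $\Theta$ is called the \emph{phase}.

The equation comes from the calibrated geometry of Harvey and Lawson
\cite{HL82}. The value $|\Theta|=(n-2)\pi/2$ is called \emph{critical}, being
the threshold for convexity of the level sets of $F$ \cite{Yuan06}.
Beyond it, every smooth exterior solution differs from a quadratic polynomial
\[
Q(x)=\tfrac12x^TAx+b^Tx+c
\]
by $O(|x|^{2-n})$, as Li, Li and Yuan showed \cite{LLY20}. The exterior
Dirichlet problem asks for a solution with given $Q$ and given values $\varphi$
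on $\p D$.

Caffarelli and Li \cite{CL03} solved the corresponding Monge--Amp\`ere problem
by Perron's method. They spliced two subsolutions: an envelope of paraboloids,
which takes the boundary values, and a radial function, which has the right
behavior at infinity. For other equations see
\cite{BLL14,JLL20,LW22,LX25,LB26}.

Z.~Li \cite{Li19} carried out this scheme for \eqref{sle} with
$|\Theta|\ge(n-2)\pi/2$ and a class of definite matrices $A$. His second
subsolution comes from an ordinary differential equation, whose analysis rests
on inequalities and a combinatorial identity for symmetric polynomials.
The simplest earlier argument known to us is that of Lei and Li
\cite[Sections 2--3]{LL26}, who also remove the restrictions on $A$ and obtain
the rate $|x|^{2-n}$. They show by Taylor expansion that
$Q-B\rho^{2-n}+\delta\rho^{-n}$, where $\rho^2=x^T(I+A^2)x$, is a subsolution
outside a large ellipsoid. They then splice it to the boundary envelope across
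an annulus. The radius of the annulus, the coefficients $B$ and $\delta$, and
the Hessian of the paraboloids are all tuned to $c$.

We dispense with the second subsolution, and hence with the matching.
Instead, each boundary paraboloid $p_\xi$, $\xi\in\p D$, is composed with a
concave function that levels off at infinity:
\begin{equation}\label{w}
w_\xi:=Q-t\Big(1+\frac{p_\xi}{kt}\Big)^{-k},
\qquad t:=Q(\xi)-\varphi(\xi),\quad k:=\frac{n-2}2 .
\end{equation}
The paraboloids do not depend on $c$. It is evident that
$w_\xi=Q+O(|x|^{2-n})$. Bernoulli's inequality shows that $w_\xi$ touches
$\varphi$ from below at $\xi$, and one Hessian computation shows that for large
$c$ it is a subsolution in all of $\R^n$. This leads to the following theorems.

\begin{theorem}\label{thm+}
Suppose that $D\subset\R^n$, $n\ge3$, is bounded and strictly convex with $C^2$
boundary, that $\varphi\in C^2(\p D)$, and that $(n-2)\pi/2\le\Theta<n\pi/2$.
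Let $A$ be a real symmetric matrix with $F(A)=\Theta$, and let $b\in\R^n$.
There is $c_*=c_*(n,D,A,b,\|\varphi\|_{C^2(\p D)})$ such that, whenever
$c\ge c_*$, the problem
\begin{equation}\label{dp}
F(D^2u)=\Theta\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\p D,\qquad
\lim_{|x|\to\infty}(u-Q)(x)=0
\end{equation}
has exactly one viscosity solution $u\in C^0(\R^n\setminus D)$. It satisfies
\begin{equation}\label{decay}
\limsup_{|x|\to\infty}|x|^{n-2}\,|u(x)-Q(x)|<\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-}
If instead $-n\pi/2<\Theta\le-(n-2)\pi/2$, the same conclusions hold for all
$c\le c^*$, where $c^*$ depends on the same data.
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item Theorem \ref{thm-} is Theorem \ref{thm+} with the signs of
$u,\varphi,Q,\Theta$ reversed, so only the latter needs a proof.

\item These statements contain Theorems 1.1 and 1.2 of \cite{Li19}. There $A$
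is definite, a certain exponent $m\le n$ determined by $A$ is assumed to exceed
$2$, and \eqref{decay} is required with $m$ in place of $n$. That requirement
follows from \eqref{decay} and implies $u-Q\to0$. Thus both existence and
uniqueness carry over. The bound $m\le n$ is rechecked in
Subsection \ref{sub.m}.

\item Our contribution is the barrier \eqref{w}; the other ingredients are
borrowed. The boundary paraboloids are those of \cite{CL03}, and the harmonic
upper barrier is a standard device (compare \cite{CL03,BLL14}). Working in the
metric of the linearized operator and absorbing the Taylor remainder is done in
\cite{LL26}, where the choice of metric is attributed to Bao and Jiang.
Up to an affine change of variables and a constant factor, $Q-w_\xi$ is the
Aubin--Talenti function $(1+|x|^2)^{-k}$ \cite{Aub76,Tal76}. The far-field
correction of \cite{LL26} has the form of its two leading terms at infinity.
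Similar regularized fundamental solutions are used for homogeneous Hessian
equations, for instance in \cite{Zha26}.

\item The version of Perron's method quoted in \cite{Li19,LL26} asks for no
upper barrier on $\p D$. We supply one, and only there is the range of $\Theta$
used. This step cannot be omitted: for $\Theta<(n-2)\pi/2$ and large $c$,
problem \eqref{dp} has no solution (Proposition \ref{sharp}). In particular
\cite[Theorem 1.1]{LL26}, which is stated for all phases, needs the
restriction $\Theta\ge(n-2)\pi/2$.
\end{enumerate}
\end{remark}

Section \ref{sec.pre} fixes notation and recalls standard tools.
Section \ref{sec.main} shows that \eqref{w} is a subsolution and deduces
Theorem \ref{thm+}. The appendix, Section \ref{sec.app}, justifies items (2)
and (4) above and is not used in that proof.

\section{Preliminary}\label{sec.pre}

\subsection{Notation}

We write $S(n)$ for the real symmetric $n\times n$ matrices and $\|\cdot\|$
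for the operator norm. By the min--max principle, $F(X)\le F(Y)$ if $X\le Y$,
and $F(X-\delta I)<F(X)$ if $\delta>0$. Throughout, $A\in S(n)$,
$\Theta=F(A)$, and
\[
q(x):=\tfrac12x^TAx+b^Tx,\qquad Q=q+c,\qquad G:=(I+A^2)^{1/2},\qquad
k=\tfrac{n-2}2 .
\]

Strict convexity has its usual meaning for this problem: the principal
curvatures of $\p D$ are positive. Equivalently, $D$ lies in a ball of fixed
radius tangent to $\p D$ at any given point. In terms of the outer unit normal
$\nu$, there is $\kappa>0$ with\footnote{This is also the meaning in
\cite{Li19}. Its boundary lemma (Lemma 2.2 of the arXiv version), for
$\varphi=0$ and $A=I$, asserts the existence of exactly these balls.}
\begin{equation}\label{convex}
\nu(\xi)\cdot(x-\xi)\le-\kappa|x-\xi|^2\qquad\text{for all }x,\xi\in\p D .
\end{equation}

A real-valued upper semicontinuous function $v$ is a (viscosity)
\emph{subsolution} if $F(D^2\phi(x))\ge\Theta$ whenever $\phi\in C^2$ and
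$v-\phi$ has a local maximum at $x$. \emph{Supersolutions} are defined
symmetrically, and a \emph{solution} is both. The upper and lower
semicontinuous envelopes of $u$ are $u^*$ and $u_*$.

\subsection{Some preliminary lemmas}

\begin{lemma}\label{taylor}
There is $C_0=C_0(n,A)>0$ such that
\[
F(A+GMG)\ge\Theta+\tr M-C_0\|M\|^2\qquad\text{for all }M\in S(n).
\]
\end{lemma}

\begin{proof}
$F(X)$ is a continuous branch of the argument of $\det(I+\ii X)\ne0$. So $F$ is
smooth, and its differential at $A$ is
$X\mapsto\im\tr\big((I+\ii A)^{-1}\ii X\big)=\tr(G^{-2}X)$.
For $\|M\|\le1$ apply Taylor's formula. For $\|M\|\ge1$ use
$|F-\Theta|\le n\pi$ and $|\tr M|\le n\|M\|$.
\end{proof}

Next come the boundary paraboloids of \cite{CL03}.

\begin{lemma}\label{parab}
Let $\psi\in C^2(\p D)$ and let $P\in S(n)$ be positive definite. There is
$K=K(n,D,P,\|\psi\|_{C^2(\p D)})>0$ such that each $\xi\in\p D$ has a quadratic
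polynomial $p_\xi$ with
\[
D^2p_\xi=P,\qquad p_\xi(\xi)=0,\qquad
p_\xi\le\psi-\psi(\xi)\ \text{ on }\p D,\qquad p_\xi\ge-K\ \text{ in }\R^n .
\]
\end{lemma}

\begin{proof}
Extend $\psi$ to a $C^2$ function on $\R^n$ with
$|\nabla\psi|,\|D^2\psi\|\le L$, where $L$ depends only on $D$ and
$\|\psi\|_{C^2(\p D)}$. Put $N:=(L+\|P\|)/\kappa$ and
\begin{equation}\label{pxi}
p_\xi(x):=\big(\nabla\psi(\xi)+N\nu(\xi)\big)\cdot(x-\xi)
+\tfrac12(x-\xi)^TP(x-\xi).
\end{equation}
For $x\in\p D$, Taylor's formula and \eqref{convex} give
\[
p_\xi(x)-\psi(x)+\psi(\xi)\le(L+\|P\|-N\kappa)|x-\xi|^2\le0 .
\]
Completing the square gives $p_\xi\ge-\frac12\|P^{-1}\|(L+N)^2=:-K$.
\end{proof}

From the general viscosity theory we quote three facts. In \cite{CIL92}, (a) is
Lemma 3.1 together with Theorem 3.2, (b) is Lemma 4.2, and (c) is Lemma 4.4.
As there, $\ol J^{2,\pm}$ are the closed second-order semijets.

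\begin{lemma}\label{cil}
Let $U\subset\R^n$ be open.
\begin{enumerate}[\upshape(a)]
\item Let $U$ be bounded, let $v$ and $-w$ be upper semicontinuous on $\ol U$,
and suppose $\max_{\ol U}(v-w)>\max_{\p U}(v-w)$. Then there are $x,y\in U$,
$e\in\R^n$ and $X\le Y$ with $(e,X)\in\ol J^{2,+}v(x)$ and
$(e,Y)\in\ol J^{2,-}w(y)$.
\item If the supremum $u$ of a nonempty family of subsolutions in $U$ is
locally bounded, then $u^*$ is a subsolution.
\item If $u$ is a locally bounded subsolution in $U$ and $u_*$ is not a
supersolution, then some subsolution exceeds $u$ at a point and equals $u$
outside a compact subset of $U$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Comparison principle]\label{cp}
Let $v$ and $-w$ be upper semicontinuous on $\ol\Omega$, with $v$ a subsolution
and $w$ a supersolution in $\Omega$. If $v\le w$ on $\p D$ and
$\limsup_{|x|\to\infty}(v-w)\le0$, then $v\le w$ in $\Omega$.
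\end{lemma}

\begin{proof}
Suppose $v>w$ somewhere. For $R$ large and then $\delta>0$ small,
Lemma \ref{cil}(a) applies to $v+\delta|x|^2$ and $w$ on $\Omega\cap B_R$.
It gives $X\le Y$ with $\Theta\le F(X-2\delta I)<F(Y)\le\Theta$, which is
absurd.
\end{proof}

\section{Proof of the main theorem}\label{sec.main}

\subsection{Construction of the subsolutions}

Fix $\ve:=2^{-n/2}/(nC_0)$, a number depending only on $n$ and $A$.

\begin{lemma}\label{key}
Let $t>0$, and let $p$ be a quadratic polynomial with $D^2p=\ve G^2$ and
$p\ge-kt/2$ in $\R^n$. Then
\[
w:=Q-t\Big(1+\frac p{kt}\Big)^{-k}
\]
is smooth and satisfies $F(D^2w)\ge\Theta$ in $\R^n$. Moreover
$w=Q+O(|x|^{2-n})$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $z$ be the minimum point of $p$. Then
\[
s:=1+\frac p{kt}=s_0+\frac{\ve}{2kt}\,|G(x-z)|^2,\qquad s_0\ge\tfrac12 ,
\]
which gives the smoothness and the behavior at infinity. Since $k+1=n/2$, we
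have $\nabla(w-Q)=\ve s^{-n/2}G^2(x-z)$. Differentiating again,
$D^2w=A+GMG$, where
\[
M=\ve s^{-n/2}\,(I-n\,yy^T),\qquad y:=\sqrt{\frac{\ve}{2kts}}\;G(x-z).
\]
As $|y|^2=1-s_0/s<1$, we find
\[
\tr M=n\ve s_0\,s^{-n/2-1},\qquad \|M\|\le n\ve s^{-n/2}.
\]
Lemma \ref{taylor} now yields
\[
F(D^2w)-\Theta\ge n\ve s^{-n/2-1}\big(s_0-nC_0\ve\,s^{-k}\big)\ge0,
\]
because $nC_0\ve\,s^{-k}\le2^{-n/2}\,2^{k}=\frac12\le s_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm+}}\label{sub.proof}

\begin{proof}
Uniqueness follows from Lemma \ref{cp}. We prove existence in three steps.

\medskip
\emph{Step 1: lower barriers.}\quad
Take $K$ and $p_\xi$ from Lemma \ref{parab} with $\psi:=\varphi-q$ and
$P:=\ve G^2$, and set
\[
c_*:=\|\varphi\|_{C^2(\p D)}+\max_{\p D}|q|+\frac{2K}k .
\]
Let $c\ge c_*$ and $\xi\in\p D$. Then
$t=Q(\xi)-\varphi(\xi)=c-\psi(\xi)\ge2K/k>0$. In particular $Q>\varphi$ on
$\p D$, and $p_\xi\ge-kt/2$. By Lemma \ref{key}, the function $w_\xi$ in
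\eqref{w} is a smooth subsolution in $\R^n$ with $w_\xi=Q+O(|x|^{2-n})$.
Bernoulli's inequality $(1+\tau)^{-k}\ge1-k\tau$, $\tau>-1$, gives
\[
w_\xi\le Q-t+p_\xi=q+\psi(\xi)+p_\xi\le\varphi\quad\text{on }\p D,
\]
with equality at $\xi$, since $p_\xi(\xi)=0$.

\medskip
\emph{Step 2: upper barriers.}\quad
Let $\mathcal S$ consist of the upper semicontinuous functions $v$ on
$\ol\Omega$ that are subsolutions in $\Omega$ and satisfy $v\le\varphi$ on
$\p D$ and $\limsup_{|x|\to\infty}(v-Q)\le0$. Every $w_\xi$ lies in
$\mathcal S$. By Lemma \ref{cp}, $v\le Q$ for all $v\in\mathcal S$.

Choose a ball $B_R\supset\ol D$ and put $U:=B_R\setminus\ol D$. Since $\p U$ is
$C^2$, there is $h\in C^0(\ol U)$, harmonic in $U$, with $h=\varphi$ on $\p D$
and $h=Q$ on $\p B_R$ \cite[Section 2.8]{GT}. The eigenvalues
$\lambda_1\le\dots\le\lambda_n$ of $D^2h$ sum to zero. Hence
$\lambda_1+\lambda_2\le0$ and
\[
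F(D^2h)\le\sum_{j\ge3}\arctan\lambda_j<\frac{(n-2)\pi}2\le\Theta .
\]
So for $v\in\mathcal S$ the difference $v-h$ has no local maximum in $U$, by
the definition of a subsolution. As $v\le h$ on $\p U$, we get $v\le h$ on
$\ol U$.

\medskip
\emph{Step 3: Perron's method.}\quad
Let $u:=\sup_{v\in\mathcal S}v$. The barriers are continuous, so for every
$\xi\in\p D$
\[
w_\xi\le u_*\le u^*\le Q\ \text{ on }\ol\Omega,\qquad u^*\le h\ \text{ on }\ol U .
\]
Therefore $u_*$ and $u^*$ both equal $\varphi$ on $\p D$, and both are
$Q+O(|x|^{2-n})$ at infinity. By Lemma \ref{cil}(b), $u^*\in\mathcal S$, so
$u=u^*$. If $u_*$ were not a supersolution, Lemma \ref{cil}(c) would give a
member of $\mathcal S$ exceeding $u$ somewhere. Thus $u_*$ is a supersolution,
and Lemma \ref{cp} gives $u\le u_*$. Hence $u$ is continuous on $\ol\Omega$ and
satisfies \eqref{dp} and \eqref{decay}.
\end{proof}

\section{Appendix: the exponent $m$ and the range of the phase}\label{sec.app}

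\subsection{The exponent $m$}\label{sub.m}

Let $A$ be positive definite with eigenvalues $a=(a_1,\dots,a_n)$; the negative
definite case reduces to this one by a change of sign. Let $Z_0,\dots,Z_n$ be
the homogeneous parts of the polynomial
$Z(\lambda):=\im\big(e^{-\ii\Theta}\prod_j(1+\ii\lambda_j)\big)$.
In the notation of \cite{Li19}, $Z_l=c_l\sigma_l$, and the exponent defined
there is
\[
m(\Theta,a)=\frac{\sum_l l\,c_l\sigma_l(a)}{\sum_l\xi_lc_l\sigma_l(a)}
=\frac{\sum_ja_j\p_jZ(a)}{\sum_l\max_ja_j\p_jZ_l(a)} .
\]
Since $F(A)=\Theta$, we have
$\p_jZ(a)=(1+a_j^2)^{-1}\prod_l(1+a_l^2)^{1/2}$, so the numerator is positive.
The denominator is at least $\max_ja_j\p_jZ(a)$, hence at least $1/n$ times the
numerator. Thus $0<m\le n$.

\subsection{The range of the phase}

\begin{proposition}\label{sharp}
Let $D,\varphi,b$ be as in Theorem \ref{thm+}, and let $A\in S(n)$ with
$\Theta=F(A)<(n-2)\pi/2$. Then for all sufficiently large $c$, problem
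\eqref{dp} has no viscosity solution in $C^0(\R^n\setminus D)$.
\end{proposition}

\begin{proof}
Let $d:=\operatorname{dist}(\cdot,D)$ and $V:=\{0<d<1\}$. The map
$(\xi,r)\mapsto\xi+r\nu(\xi)$ is a $C^1$ diffeomorphism of
$\p D\times(0,\infty)$ onto $\Omega$, under which $d=r$ and
$\nabla d=\nu(\xi)$. So $d\in C^2(\Omega)$. On $(\nabla d)^\perp$ its Hessian
has eigenvalues $\kappa_j/(1+\kappa_jd)$, where the $\kappa_j$ are the
principal curvatures at $\xi$. In $V$ these eigenvalues are at least some
$\gamma>0$.

Extend $\varphi$ to a $C^2$ function on $\R^n$, let $C:=\sup_V\|D^2\varphi\|$,
and put
\[
v_\alpha:=\varphi+Td+d^\alpha,\qquad T>0,\quad0<\alpha<1 .
\]
In $V$ we have $D^2v_\alpha\ge(T\gamma-C)I$ on $(\nabla d)^\perp$. By the
min--max principle, $n-1$ eigenvalues of $D^2v_\alpha$ are at least
$T\gamma-C$. We may therefore fix $T$, independently of $\alpha$ and $c$, so
that
\begin{equation}\label{strict}
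F(D^2v_\alpha)>(n-1)\arctan(T\gamma-C)-\frac\pi2>\Theta\quad\text{in }V .
\end{equation}

Step 1 of Subsection \ref{sub.proof} holds for every phase. It also holds with
any larger $N$ in \eqref{pxi}, at the cost of larger $K$ and $c_*$. We have
$p_\xi(\xi+\nu(\xi))\ge N-L$. For fixed $N$, as $c\to\infty$,
$w_\xi\to q+\psi(\xi)+p_\xi$ uniformly in $\xi\in\p D$ and $x\in\ol V$.
Choosing $N$ large, we obtain for all sufficiently large $c$
\[
w_\xi(\xi+\nu(\xi))\ge\max_{\ol V}\varphi+T+1\qquad\text{for every }\xi\in\p D .
\]

Suppose $u$ solves \eqref{dp} for such a $c$. By Lemma \ref{cp}, $u\ge w_\xi$
for all $\xi$, so $u\ge v_\alpha$ on $\{d=1\}$. Also $u=v_\alpha$ on $\p D$.
By \eqref{strict}, $u-v_\alpha$ has no local minimum in $V$, whence
$u\ge v_\alpha$ in $V$. Letting $\alpha\to0$ gives $u\ge\varphi+1$ in $V$.
This is impossible, since $u$ is continuous and equals $\varphi$ on $\p D$.
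\end{proof}

\end{document}
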